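\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\pout}{\partial_{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Two-phase harmonic map flows]{Partial regularity and lifespan of weak solutions\\ for two-phase harmonic map flows}
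\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct weak solutions of the two-phase matrix-valued harmonic map flow that are smooth, up to the moving interface, outside a closed set of finite $d$-dimensional parabolic Hausdorff measure. This holds in every dimension $d$, for all data of finite energy, and for arbitrary compact targets and interface constraints. We then go beyond the lifespan of the interface. If the interface shrinks to a round point, the solution continues for all time, with bounded energy when $d\ge3$. In general, continuation with finite energy is impossible: we give counterexamples in every dimension, including a shrinking circle and closed mean convex interfaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d,n\ge2$ and a smooth bounded domain $\om\subset\R^d$. This paper concerns the system
\begin{equation}\label{matrix}
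\left\{\begin{aligned}
&\pa_t\A_\pm=\Delta\A_\pm-\sum_{i=1}^d\pa_i\A_\pm\A_\pm^{\mathrm T}\pa_i\A_\pm,\quad \A_\pm\in\OO_\pm(n)&&\text{in }\om_\pm(t),\\
&\A_+^{\mathrm T}\A_-\in\mathbb P_n,\quad \pa_\nu\A_+=\pa_\nu\A_-&&\text{on }\Ga(t),\\
&V=\kappa&&\text{on }\Ga(t).
\end{aligned}\right.
\end{equation}
The symbols have the following meaning.
\begin{itemize}
\item $\OO_+(n)$ and $\OO_-(n)$ are the two components of the orthogonal group, and $\mathbb P_n$ consists of the reflections $\I-2\n\otimes\n$ with $|\n|=1$. A pair with $\A_+^{\mathrm T}\A_-\in\mathbb P_n$ is called minimal.
\item The hypersurface $\Ga(t)$ divides $\om$ into the phases $\om_\pm(t)$, and $\nu$ is its unit normal pointing out of $\om_+(t)$.
\item The law $V=\kappa$ for the normal velocity $V$ is mean curvature flow. It does not involve $\A_\pm$, so the interface is regarded as given.
\end{itemize}

\subsection{Background and problem setting}

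Rubinstein, Sternberg and Keller \cite{RSK89} predicted that a fast reaction with two manifolds of equilibria produces an interface moving by mean curvature, with a harmonic map flow on each side. Fei, Lin, Wang and Zhang \cite{FLWZ23} derived \eqref{matrix} from the matrix-valued Allen--Cahn equation and justified the limit when \eqref{matrix} has a smooth solution. See \cite{Liu25} for other potentials.

Wang, Wang and Zhang \cite{WWZ25} used minimizing movements to prove that \eqref{matrix} has a weak solution for as long as $\Ga(t)$ stays smooth. X.~Wang \cite{Wan26a} then obtained weak solutions on the same time interval as limits of the Allen--Cahn equation. In \cite{Wan26b} the same author proved short-time existence and uniqueness of strong solutions on the torus, for compatible data in $W_q^{2-2/q}$ with $q>d+2$. Earlier short-time results for a related interface condition are due to Lin and Wang \cite{LW19}.

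These works leave two questions. For one phase, Chen and Struwe \cite{CS89} constructed weak solutions that are smooth outside a set of parabolic codimension two. Does this remain true for two phases, up to the interface? And must the solution stop when the interface becomes singular?

We treat both questions for the more general system formulated in \cite{Wan26b}. Let $N_\pm\subset\R^{k_\pm}$ and $M\subset N_+\times N_-$ be nonempty compact smooth submanifolds without boundary. On $\Ga(t)$ write $U=(u_+,u_-)$ and $\pout U=(\pa_\nu u_+,-\pa_\nu u_-)$. The system is
\begin{equation}\label{system}
\left\{\begin{aligned}
&u_\pm\in N_\pm,\quad \pa_tu_\pm-\Delta u_\pm\perp T_{u_\pm}N_\pm&&\text{in }\om_\pm(t),\\
&U\in M,\quad \pout U\perp T_UM&&\text{on }\Ga(t),
\end{aligned}\right.
\end{equation}
with the homogeneous Neumann condition on $\pa\om$. By Lemma \ref{lem:matrix}, the first two lines of \eqref{matrix} are the case where $N_\pm=\OO_\pm(n)$ and $M$ is the set of minimal pairs.

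If $N_-$ is a point and the interface is fixed, \eqref{system} is the harmonic map flow with free boundary. For that flow, Struwe \cite{Str91} constructed partially regular solutions under geometric assumptions on the supporting manifold, and Chen and Lin \cite{CL98} proved monotonicity and small-energy estimates for regular solutions. Hyder, Segatti, Sire and Wang \cite{HSSW22} obtained partially regular solutions on a half-space when the bulk target is Euclidean; see also \cite{DHS26}.

\subsection{Weak solutions}

Our standing assumption on the interface is as follows.
\begin{itemize}
\item[(H)] $\overline{\Ga(0)}$ is a compact smooth hypersurface with $\om_+(0)$ and $\om_-(0)$ on opposite sides. It meets $\pa\om$ transversally and exactly along its boundary $\pa\Ga(0)$, which may be empty. For $0\le t<T_0\le\infty$ we have $\om_\pm(t)=X_t(\om_\pm(0))$, where $X_t$ is a smooth family of diffeomorphisms of $\overline\om$ with $X_0=\mathrm{id}$.
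\end{itemize}
No law of motion is assumed in (H). The velocity field of $X_t$ is denoted by $\mathbf V$.

We write $u$ for the map equal to $u_\pm$ in $\om_\pm(t)$. Derivatives and Sobolev spaces are always taken phase by phase. We call $u$ smooth near a point if each $u_\pm$ is smooth there up to the boundary of its phase. Set
\[
E(u)=\frac12\int_\om|\na u|^2,\qquad
\mathcal A(t)=\{u_\pm\in H^1(\om_\pm(t),N_\pm):U\in M\text{ a.e. on }\Ga(t)\}.
\]

\begin{defn}[Weak solution]
A map $u$ is a weak solution of \eqref{system} on $[0,T_1)$ if:
\begin{enumerate}
\item $\na u\in L^\infty(0,T;L^2)$ and $\pa_tu\in L^2(0,T;L^2)$ for every $T<T_1$;
\item $u(t)\in\mathcal A(t)$ for a.e. $t$;
\item for a.e. $t$,
\begin{equation}\label{weak}
\int_\om(\pa_tu\cdot\varphi+\na u:\na\varphi)=0
\end{equation}
whenever $\varphi_\pm\in H^1\cap L^\infty(\om_\pm(t))$ satisfy $\varphi_\pm\in T_{u_\pm}N_\pm$ a.e. in $\om_\pm(t)$ and $(\varphi_+,\varphi_-)\in T_UM$ a.e. on $\Ga(t)$.
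\end{enumerate}
It is \emph{classical} if it is also smooth on $\overline\om\times(0,T_1)$ and $\sqrt t\,\|\na u(t)\|_{L^\infty}\to0$ as $t\to0$.
\end{defn}

\begin{rem}
In the matrix case we may take $\varphi=\A\Psi$ and $\varphi=\Psi\A$, with $\Psi$ antisymmetric and continuous across $\Ga(t)$. This gives the two weak jump conditions of \cite{WWZ25}, which contain the interior equation. Our weak solutions are therefore weak solutions in the sense of that paper.
\end{rem}

\subsection{Main results}

Let $\mathcal P^d$ be the $d$-dimensional Hausdorff measure of the parabolic norm $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$, for which space-time has dimension $d+2$. The time slices of a set $\Sigma$ are denoted by $\Sigma_t$.

\begin{thm}[Partially regular solutions]\label{thm:main}
Assume \textup{(H)} and let $u_0\in\mathcal A(0)$. There are a weak solution $u$ of \eqref{system} on $[0,T_0)$ and a relatively closed set $\Sigma\subset\overline\om\times(0,T_0)$ with the following properties.
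\begin{enumerate}
\item Outside $\Sigma$, the map $u$ is smooth up to $\Ga(t)$ and $\pa\om$, and solves \eqref{system} pointwise.
\item For every $T<T_0$,
\begin{equation}\label{size}
\mathcal P^d(\Sigma\cap\{t\le T\})+\sup_{0<t\le T}\HH^{d-2}(\Sigma_t)<\infty.
\end{equation}
\item $E(u(t))\le e^{C_Tt}E(u_0)$ for $t\le T<T_0$, and $u(X_t(\cdot),t)\to u_0$ strongly in $H^1$ as $t\to0$.
\end{enumerate}
\end{thm}

In particular, at every positive time the condition $\pa_\nu\A_+=\pa_\nu\A_-$ holds classically on a relatively open subset of $\Ga(t)$ of full measure. To our knowledge, the theorem is new even for the free boundary flow with general target and supporting manifold.

The solution we construct agrees with the classical one whenever the latter exists.

\begin{thm}[Classical solutions]\label{thm:classical}
Assume \textup{(H)} with $\pa\Ga(0)=\emptyset$, and let $u_0\in\mathcal A(0)$ satisfy
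\begin{equation}\label{morrey}
\omega(r):=\sup_x r^{2-d}\int_{B_r(x)\cap\om}|\na u_0|^2\to0\quad\text{as }r\to0.
\end{equation}
Then the solution $u$ constructed in Theorem \ref{thm:main} is classical for a short time. If $v$ is any classical solution on $[0,T_1)$ with datum $u_0$, where $T_1\le T_0$, then $u=v$ on $[0,T_1)$ and $\Sigma\cap\{t<T_1\}=\emptyset$.
\end{thm}

Condition \eqref{morrey} holds for data in the critical space $W^{1,d}$, and so for all data when $d=2$. No compatibility of the normal derivatives is needed.

We next pass the singular time. A closed mean curvature flow \emph{shrinks to a round point} $x_*$ at time $T_0$ if $(\Ga(t)-x_*)/\sqrt{T_0-t}$ converges smoothly to the sphere of radius $\sqrt{2(d-1)}$ about the origin. This happens for every closed uniformly convex hypersurface \cite{Hui84} and every closed embedded plane curve \cite{GH86,Gra87}.

\begin{thm}[Global solutions]\label{thm:global}
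Let $\Ga(t)=\pa\om_+(t)\subset\om$ be a mean curvature flow that shrinks to a round point $x_*\in\om$ at time $T_0$, and put $\om_-(t)=\om$ for $t>T_0$. For every $u_0\in\mathcal A(0)$, the pair $(u,\Sigma)$ in Theorem \ref{thm:main} can be chosen to extend to all $t>0$, with $\Sigma$ relatively closed and with property \textup{(1)}. Moreover:
\begin{enumerate}
\item If $d\ge3$, then $u$ is a weak solution on $[0,\infty)$, \eqref{size} holds for all $T<\infty$, and
\[
\sup_{t>0}E(u(t))+\int_0^\infty\!\!\int_\om|\pa_tu|^2<\infty.
\]
\item If $d=2$, then $|x-x_*|\na u\in L^\infty(0,T;L^2)$ and $|x-x_*|\pa_tu\in L^2(0,T;L^2)$ for all $T<\infty$. The bound \eqref{size} holds for the part of $\Sigma$ outside any neighborhood of $\{x_*\}\times[T_0,\infty)$. For a.e. $t>T_0$, \eqref{weak} holds for test fields vanishing near $x_*$.
\end{enumerate}
\end{thm}

One would like a global solution of finite energy along every mean curvature flow. This is false in every dimension.

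\begin{thm}[Obstruction to continuation]\label{thm:obstruction}
Consider the matrix problem with any $d,n\ge2$.
\begin{enumerate}
\item There are a domain $\om$, a mean curvature flow that satisfies \textup{(H)} and disappears at $T_0<\infty$, and a smooth $\A_0\in\mathcal A(0)$, such that every weak solution with datum $\A_0$ obeys
\begin{equation}\label{log}
E(\A(t))\ge c\log\frac1{T_0-t}-C\quad\text{for a.e. }t<T_0,
\end{equation}
with $c>0$. A classical solution attains this rate. No weak solution exists on $[0,T)$ if $T>T_0$. When $d=2$, the interface is a circle.
\item If $d\ge3$, there are a closed mean convex hypersurface $\Ga(0)$ in a ball and a smooth $\A_0\in\mathcal A(0)$ such that, along the level set flow of $\Ga(0)$, no weak solution exists beyond the extinction time.
\end{enumerate}
The lower bound and the nonexistence statements use only that $\A_-$ is an $\OO_-(n)$-valued map with initial trace $\A_{0,-}$, of class $H^1$ in space-time on its phase over compact time intervals.
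\end{thm}

\begin{rem}
Thus the restriction $T<T_0$ in \cite{WWZ25} cannot be removed in general. Also, Theorem \ref{thm:global}(1) fails for $d=2$, and it does not extend from convex to mean convex interfaces. We do not classify all singularities through which the energy stays finite. Nor do we prove that the particular solutions built in \cite{WWZ25} or \cite{Wan26a} are partially regular at the interface.
\end{rem}

\subsection{Difficulties, strategies, and novelty}

We keep the outline of \cite{CS89}: penalize the constraints, prove a monotonicity formula of Struwe's type \cite{Str88}, and prove a small-energy estimate that is uniform in the penalty. We penalize the interface constraint as well as the bulk constraints. Boundary penalties were used in \cite{HSSW22}, and together with a bulk potential in the elliptic work \cite{BPW19}.

The main difficulty is the small-energy estimate. The Bochner argument of \cite{CS89} produces interface terms without a sign, so we replace it by a linear estimate.

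\subsubsection{A toy model: the Robin problem in a half-space}

For a linear constraint, the interface penalty becomes a Robin condition with a large coefficient. The classical reflection for this condition gives a bound independent of the coefficient.

\begin{lem}\label{lem:robin}
Let $1<p<\infty$ and $\beta\ge0$. Let $w$ be smooth with bounded support in $\{y_d\ge0\}\times(-\infty,0]$, and let $\pa_dw=\beta w$ on $\{y_d=0\}$. Then
\[
\|\pa_tw\|_{L^p}+\|\na^2w\|_{L^p}\le C(d,p)\|\pa_tw-\Delta w\|_{L^p}.
\]
\end{lem}

\begin{proof}
Suppressing the other variables, extend a function $f$ of $y_d\ge0$ by
\[
\mathcal Ef(-a)=f(a)-2\beta\int_0^ae^{-\beta s}f(a-s)\,ds,\qquad a>0.
\]
Young's convolution inequality gives $\|\mathcal Ef\|_{L^p}\le4\|f\|_{L^p}$. By the boundary condition, $\mathcal Ew$ is $C^1$ across $\{y_d=0\}$, and so it belongs to $W^{2,1}_p$. Also
\[
\frac{d^2}{da^2}\int_0^ae^{-\beta s}w(a-s)\,ds=e^{-\beta a}\big(w'(0)-\beta w(0)\big)+\int_0^ae^{-\beta s}w''(a-s)\,ds,
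\]
and the first term on the right vanishes. Hence $(\pa_t-\Delta)\mathcal Ew=\mathcal E(\pa_t-\Delta)w$. Now apply the $L^p$ estimate for the heat operator on the whole space.
\end{proof}

\subsubsection{\eqref{system} vs. the toy model}

Normal coordinates around $M$ turn the penalized interface condition exactly into Neumann and Robin conditions. They do not simplify the bulk penalty, which has size $\va^{-2}\dist(u,N_\pm)$. The key observation is that, where the gradient is bounded, $u$ lies within $O(\va^2)$ of $N_\pm$, although $U$ is only within $O(\va)$ of $M$. The reason is that $M\subset N_+\times N_-$, so the interface force pushes $u$ off $N_\pm$ only at second order. The bulk penalty is then a bounded source, and Lemma \ref{lem:robin} applies.

A second difficulty is that the moving interface feeds energy into the system. Near a round point the relative rate can be of order $(T_0-t)^{-1}$, which is not integrable. But there the generator of parabolic dilations is almost tangent to the interface. So the monotonicity formula survives at the singular point, and it shows that little energy lies where the feeding occurs.

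\section{Penalized problems}

\subsection{Existence and an energy identity}

Choose $r_0>0$ such that the nearest point projections $\pi_\pm$ onto $N_\pm$ and $\pi_M$ onto $M$ are smooth within distance $3r_0$. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s$ for $s\le r_0^2$ and $\chi$ constant for $s\ge4r_0^2$. Put
\[
F_\pm=\tfrac12\chi(\dist^2(\cdot,N_\pm)),\qquad G=\tfrac12\chi(\dist^2(\cdot,M)).
\]
Within distance $r_0$ we have $\na F_\pm(v)=v-\pi_\pm(v)$ and $\na G(v)=v-\pi_M(v)$. We write $F$ for $F_\pm$ in $\om_\pm(t)$.

We call $S(t)=\Ga(t)\cup\pa\om$ the \emph{walls}, and $\mathcal C=\{(x,t):x\in\pa\Ga(t)\}$ the \emph{corners}. We regard $\pa\om$ as an interface with one phase missing. That is, on $\pa\om\cap\pa\om_\pm(t)$ the symbols $U,M,G$ stand for $u_\pm,N_\pm,F_\pm$, and $\pout$ is the outer normal derivative. The second line of \eqref{system} is then the Neumann condition, and every local argument below covers both kinds of wall.

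For $\va>0$ consider
\begin{equation}\label{pen}
\pa_tu-\Delta u=-\va^{-2}\na F(u)\ \text{ in }\om_\pm(t),\qquad
\pout U=-\va^{-1}\na G(U)\ \text{ on }S(t).
\end{equation}
Define
\[
e=\tfrac12|\na u|^2+\va^{-2}F(u),\quad g=\va^{-1}G(U),\quad
\mu_t=e\,dx|_\om+g\,\HH^{d-1}|_{S(t)},\quad E_\va(t)=\mu_t(\R^d).
\]

\begin{prop}\label{prop:exist}
Assume \textup{(H)}, where the interface may be empty. For bounded $w_\pm\in H^1(\om_\pm(0),\R^{k_\pm})$, problem \eqref{pen} has a solution on $[0,T_0)$ with $u(X_t(\cdot),t)\to w$ in $H^1$ as $t\to0$. It is smooth for $t>0$ away from $\mathcal C$, and it is bounded in terms of $\sup|w|$ and the targets. For $t\le T<T_0$,
\begin{equation}\label{energy}
E_\va(t)\le e^{C_Tt}E_\va(0),\qquad \int_0^T\!\!\int_\om|\pa_tu|^2\le C_TE_\va(0),
\end{equation}
with $C_T$ independent of $\va$.
\end{prop}

\begin{proof}
Use Galerkin's method with the functions $\psi_k\circ X_t^{-1}$, where $\{\psi_k\}$ is a basis of the product of the spaces $H^1(\om_\pm(0),\R^{k_\pm})$. For a Galerkin solution, $\pa_tu+\mathbf V\cdot\na u$ is an allowed test function. Differentiating the energy after pulling it back by $X_t$ gives
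\[
E_\va'+\int_\om\pa_tu\cdot(\pa_tu+\mathbf V\cdot\na u)\le C\|\na\mathbf V\|_{L^\infty}E_\va,
\]
and \eqref{energy} follows. The maps $\na F$ and $\na G$ are bounded and Lipschitz. On the Lipschitz sets $\om_\pm(0)\times(0,T)$, the embedding of $H^1$ into $L^2$ and the trace map into $L^2$ are compact. So we can pass to the limit. Weak continuity in $H^1$ and the first bound in \eqref{energy} give strong convergence at $t=0$.

Since $\na F$ and $\na G$ have compact support, testing with $(\pm u^a-L)_+$ for a component $u^a$ and a large constant $L$ gives $|u^a|\le L$. Finally, each component solves a heat equation with bounded source and bounded Neumann data. It is therefore H\"older continuous away from $\mathcal C$ for $t>0$, and Schauder estimates \cite{LSU68} give smoothness by iteration.
\end{proof}

A vector field $Z(x,t)$ is called \emph{tangent} if $D=\pa_t+Z\cdot\na$ is tangent to the space-time track of the walls. For example, $\mathbf V$ is tangent.

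\begin{lem}\label{lem:identity}
Let $\phi$ be smooth and vanish near $\mathcal C$, and let $Z$ be smooth and tangent on the support of $\phi$. Then, for $t>0$,
\begin{equation}\label{identity}
\begin{aligned}
\frac d{dt}\int\phi\,d\mu_t+\int_\om\phi|Du|^2
&=\int_\om\big[(D\phi+\phi\dv Z)e-\phi\,\pa_iZ^j\,\pa_iu\cdot\pa_ju\big]\\
&\quad+\int_{S(t)}(D\phi+\phi\dv_SZ)g-\int_\om Du\cdot\big((\na\phi-\phi Z)\cdot\na u\big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By the transport formulas, the derivative of $\int\phi\,d\mu_t$ is
\[
\int_\om\big(D(\phi e)+\phi e\dv Z\big)+\int_{S(t)}\big(D(\phi g)+\phi g\dv_SZ\big).
\]
Here $Dg=\va^{-1}\na G(U)\cdot DU$ and
\[
De=\na u:\na Du-\pa_iZ^j\,\pa_iu\cdot\pa_ju+\va^{-2}\na F(u)\cdot Du.
\]
Integrating by parts in each phase and using \eqref{pen}, we get
\[
\int_\om\phi\big(\na u:\na Du+\va^{-2}\na F(u)\cdot Du\big)
=-\int_\om Du\cdot(\phi\,\pa_tu+\na\phi\cdot\na u)-\int_{S(t)}\phi\,Dg.
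\]
It remains to substitute $\pa_tu=Du-Z\cdot\na u$.
\end{proof}

We shall use the following special case twice. For a given time $t_*$, let
\[
\tau=t_*-t,\qquad K=\tau^{1-d/2}e^{-|x|^2/4\tau},\qquad Z_0=\na\log K=-\frac{x}{2\tau}.
\]
Take $\phi=\zeta^2K$ with a cutoff $\zeta(x)\ge0$, and suppose that $Z=Z_0+Y$ is tangent on its support. We have
\[
(\pa_t+Z_0\cdot\na)K=\frac{d-2}{2\tau}K,\qquad \na\phi-\phi Z=\zeta K(2\na\zeta-\zeta Y).
\]
The terms on the right of \eqref{identity} that contain neither $Y$ nor $\na\zeta$ add up to
\[
-\frac1\tau\int_\om\phi\,\va^{-2}F(u)-\frac1{2\tau}\int_{S(t)}\phi g\le0.
\]
Applying Young's inequality to the last term of \eqref{identity}, we find that $\Phi(t)=\int\zeta^2K\,d\mu_t$ satisfies
\begin{equation}\label{gauss}
\Phi'\le C\int\zeta^2K\big(|Y||Z_0|+|Y|^2+|\na Y|\big)d\mu_t+C\int K\big(|\na\zeta|^2+\zeta|Z||\na\zeta|\big)d\mu_t.
\end{equation}

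\subsection{Monotonicity}

For $z=(x,t)$ with $x\in\overline\om$, put
\[
P_r(z)=\overline B_r(x)\times[t-r^2,t],\qquad
\Theta(z,r)=r^{-d}\int_{t-r^2}^t\mu_s(\overline B_r(x))\,ds.
\]
We abbreviate $P_r=P_r(0)$. A cylinder $P_R(z)\subset\R^d\times(0,T_0)$ is \emph{admissible} in either of two cases. In the first, it misses the walls. In the second, it meets only one of $\Ga(t)$ and $\pa\om$, and in the cylinder this wall is the zero set of a smooth function $\sigma$ with
\[
|\na\sigma|=1,\qquad |\pa_t^i\na^j\sigma|\le R^{1-2i-j}\quad\text{for }2\le2i+j\le3.
\]
Subcylinders of admissible cylinders are admissible. Taking for $\sigma$ the signed distance, we see that all small cylinders near a point outside $\mathcal C$ are admissible. Parabolic rescaling of $P_R(z)$ to $P_1$ preserves admissibility and $\Theta$, and it preserves \eqref{pen} with $\va$ replaced by $\va/R$.

In the rest of this section, $u$ is any smooth solution of \eqref{pen} in the cylinder considered, and $\va>0$ is arbitrary. Constants depend only on $d$, $N_\pm$ and $M$.

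\begin{lem}\label{lem:mono}
If $P_R(z)$ is admissible, then $\Theta(z,r)\le C\Theta(z,R)$ for $0<r\le R$.
\end{lem}

\begin{proof}
We may assume that $z=0$, $R=1$ and $r\le1/4$.

Suppose first that $P_1$ misses the walls or that $\sigma(0)=0$. Fix $s\in[-r^2,0]$ and take $t_*=s+r^2$, so that $|t|\le\tau\le2$ for $t\in[-1,s]$. Let $\zeta\in C_0^\infty(B_1)$ equal $1$ on $B_{1/2}$. If there is no wall, take $Y=0$. Otherwise take
\[
Y=-\Big(\pa_t\sigma+\frac{\sigma-x\cdot\na\sigma}{2\tau}\Big)\na\sigma.
\]
Then $D\sigma=-\sigma/2\tau$, so $Z_0+Y$ is tangent. Taylor's formula gives $|\sigma-x\cdot\na\sigma|\le|t|+|x|^2$, and the gradient of this function has length at most $|x|$. With $\lambda=|x|/\sqrt\tau$, we obtain $|Y|\le C(1+\lambda^2)$ and
\[
|Y||Z_0|+|Y|^2+|\na Y|\le C\tau^{-1/2}(1+\lambda^4).
\]
Where $\lambda\le\tau^{-1/16}$, the right side is at most $C\tau^{-3/4}$. Elsewhere its product with $K$ is bounded. Also $K(1+|Z|)\le C$ on the support of $\na\zeta$. Hence \eqref{gauss} yields
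\[
\Phi'\le C\tau^{-3/4}\Phi+C\mu_t(B_1).
\]
There is $t_1\in[-1,-1/2]$ with $\Phi(t_1)\le C\Theta(0,1)$. Gronwall's inequality now gives
\[
r^{2-d}\mu_s(\overline B_r)\le C\Phi(s)\le C\Theta(0,1),
\]
and we integrate in $s$.

In general let $h=|\sigma(0)|>0$. If $h\ge1/4$, then $P_{1/8}$ misses the walls and the first case applies to it. If $h<1/4$, there is a wall point $z'=(x',0)$ with $|x'|=h$. For $r\ge h/2$ we have $P_r\subset P_{3r}(z')\subset P_{3/4}(z')\subset P_1$, and we apply the first case at $z'$. For $r<h/2$ we first apply it in $P_{h/2}$, which misses the walls, and then use the bound just proved for $\Theta(0,h/2)$.
\end{proof}

\subsection{Small-energy regularity}

Let $q(z)$ be the largest of those numbers among
\[
|\na u_\pm|,\qquad \va^{-1}\sqrt{F_\pm(u_\pm)},\qquad \va^{-1}\sqrt{G(U)}
\]
that are defined at $z$. The function $q$ is upper semicontinuous and scales like a gradient. Fix $p=2(d+2)$.

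\begin{lem}\label{lem:apriori}
There are $\theta,C>0$ with the following property. If $P_1$ is admissible and $q\le1$ in $P_1$, then
\[
F(u)\le C\va^4\ \text{ in }P_\theta,\qquad \|\pa_tu\|_{L^p(P_\theta)}+\|\na^2u\|_{L^p(P_\theta)}\le C.
\]
Moreover, the parabolic $C^{1/2}$ seminorms of $u_\pm$ and $\na u_\pm$ in $P_\theta$ are at most $C$.
\end{lem}

\begin{proof}
Let $\va_1\le\min\{1,r_0/2\}$ be a constant to be fixed in Step 3. The constants obtained for $\va\le\va_1$ will not depend on $\va_1$.

\emph{Step 1. The bulk penalty is bounded.} We claim that
\begin{equation}\label{bulk}
F(u)\le C\va^4,\qquad|\pa_tu-\Delta u|\le C\qquad\text{in }P_{1/2}.
\end{equation}
This is trivial for $\va>\va_1$, so let $\va\le\va_1$. As $q\le1$, the distances from $u_\pm$ to $N_\pm$ and from $U$ to $M$ are at most $\sqrt2\va$. Fix a phase and put $\xi=u_\pm-\pi_\pm(u_\pm)$ and $f=F(u)=|\xi|^2/2$. The Hessian of $F_\pm$ is nonnegative on $N_\pm$, so $\na^2F(u)\ge-C|\xi|$. Therefore
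\[
(\pa_t-\Delta)f\le-2\va^{-2}f+C\sqrt f\le-\va^{-2}f+C_1\va^2.
\]
On the wall write $\pi_M(U)=(m_+,m_-)$. Then $m_\pm\in N_\pm$ and $|\pi_\pm(u_\pm)-m_\pm|\le C\va$. By the chord estimate \eqref{chord}, the outer normal derivative of $f$ satisfies
\[
\pout f=-\va^{-1}\xi\cdot\big(\xi+\pi_\pm(u_\pm)-m_\pm\big)\le-\va^{-1}\big(2f-C\va^2\sqrt f\big)\le-\va^{-1}f+C_1\va^3.
\]
Consider the barrier
\[
b=\va^2\exp\Big(\frac{|x|^2-t-1}{(4d+4)\va}\Big).
\]
In $P_1$ it satisfies $(\pa_t-\Delta)b\ge-\va^{-2}b$ and $|\na b|\le\va^{-1}b$. On the parabolic boundary of $P_1$ we have $b\ge\va^2\ge f$. So $w=f-b-C_1\va^4$ is nonpositive there, while $(\pa_t-\Delta)w\le-\va^{-2}w$ in the phase and $\pout w\le-\va^{-1}w$ on the wall. These inequalities exclude a positive maximum. Since $b\le C\va^4$ in $P_{1/2}$, \eqref{bulk} follows.

\emph{Step 2. Folding the two phases.} By \eqref{bulk}, interior estimates give the conclusion at any fixed distance from the wall. It therefore suffices to prove it in a cylinder of fixed size about a wall point $(x',0)$ with $|x'|\le1/8$.

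Move this point to the origin. Arrange that $\na\sigma=\nu$ on the wall and $\na\sigma(0)=e_d$, and use the coordinates
\[
y_i=x_i-\sigma\pa_i\sigma\quad(i<d),\qquad y_d=\sigma.
\]
In these coordinates $\na\sigma\cdot\na=\pa/\pa y_d$. The derivatives $\pa_ty$ and $\na^2y$ are bounded, and $|\na y-\I|\le C\|(x,t)\|$. On a small half-cylinder $P_\rho^+=P_\rho\cap\{y_d\ge0\}$ define
\[
U(y,t)=\big(u_+(y',-y_d,t),\,u_-(y',y_d,t)\big).
\]
Each component solves a scalar parabolic equation with bounded source, whose leading coefficients are Lipschitz in $y$. Moreover,
\begin{equation}\label{folded}
|\na U|\le C,\qquad|\pa_tU-\Delta U|\le C+C\rho|\na^2U|,\qquad \pa_dU=\va^{-1}\na G(U)\ \text{ on }\{y_d=0\}.
\end{equation}
The equation has the form $\pa_tU=\dv(O(1))+O(1)$. Comparing $U$ with its smooth spatial averages at scale $|t-s|^{1/2}$, we get $|U(y,t)-U(y,s)|\le C|t-s|^{1/2}$. Thus $U$ is Lipschitz for the parabolic distance.

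\emph{Step 3. The case $\va\le\va_1$.} The image $U(P_\rho^+)$ lies within $C(\rho+\va_1)$ of a point of $M$. Near that point choose a chart $\psi$ of $M$ and an orthonormal frame $\{\xi_a\}$ of its normal bundle in the ambient Euclidean space. Define
\[
\Xi(v)=\Big(\psi(\pi_Mv),\ \big((v-\pi_Mv)\cdot\xi_a(\pi_Mv)\big)_a\Big).
\]
For $\rho$ and $\va_1$ small, $\Xi$ is a diffeomorphism on a ball containing the image, with uniform bounds because $M$ is compact. Along a normal ray of $M$, the first part of $\Xi$ is constant and the second is linear. Hence $W=\Xi(U)=(W',W'')$ satisfies
\[
\pa_dW'=0,\qquad\pa_dW''=\va^{-1}W''\qquad\text{on }\{y_d=0\}.
\]
Let $\zeta$ be even in $y_d$, equal to $1$ on $P_{\rho/2}$, and zero near the parabolic boundary of $P_\rho$. Then $\zeta W$ satisfies the same boundary conditions. By \eqref{folded},
\[
|(\pa_t-\Delta)(\zeta W)|\le C(\rho)+C\rho|\na^2(\zeta W)|.
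\]
Apply Lemma \ref{lem:robin} to each component, with $\beta=0$ or $\beta=\va^{-1}$. Fix $\rho$ so small that the last term is absorbed. This bounds $\pa_tU$ and $\na^2U$ in $L^p(P^+_{\rho/2})$.

\emph{Step 4. The case $\va>\va_1$.} By Step 2, the Neumann datum $\va^{-1}\na G(U)$ is bounded and parabolically Lipschitz. It is thus bounded in the trace space $W_p^{1-1/p,(1-1/p)/2}$. The local $W_p^{2,1}$ estimate for the Neumann problem \cite[Chapter IV]{LSU68}, applied to the components of $U-U(0)$, gives the same bound.

In both cases the H\"older estimates follow from the parabolic Sobolev embedding.
\end{proof}

\begin{prop}\label{prop:eps}
For each $\eta\in(0,1]$ there is $\delta(\eta)>0$, independent of $\va$, with the following property. If $P_R(z)$ is admissible and $\Theta(z,R)<\delta(\eta)$, then $q\le\eta/R$ in $P_{R/4}(z)$.
\end{prop}

\begin{proof}
We use Schoen's choice of a point \cite{Sch84}. If the claim fails, there are solutions $u_j$ in admissible cylinders $P_1$ with $\Theta_j(0,1)\to0$ and $\sup_{P_{1/4}}q_j>\eta$. Let $z_j$ maximize $(\frac12-\|z\|)q_j(z)$ over $P_{1/2}$, and put $r_j=\eta/(8q_j(z_j))$. The maximum exceeds $\eta/4$, so $r_j<\frac12(\frac12-\|z_j\|)$. Hence $q_j\le2q_j(z_j)$ in $P_{r_j}(z_j)$. Lemma \ref{lem:mono} gives $\Theta_j(z_j,r_j)\le C\Theta_j(z_j,1/2)\to0$. After rescaling $P_{r_j}(z_j)$, we have solutions with parameters $\va_j$ such that
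\[
q_j\le1\text{ in }P_1,\qquad q_j(0)=\eta/8,\qquad\Theta_j(0,1)\to0.
\]
By Lemma \ref{lem:apriori}, the gradients are equicontinuous in each phase in $P_\theta$. They tend to zero in $L^2$. By admissibility, a phase whose closure contains the origin fills a fixed fraction of each small $P_s$. So the gradients tend to zero at the origin.

Suppose that $\va_j\to0$ along a subsequence. Then $\va_j^{-2}F(u_j(0))\le C\va_j^2\to0$. If the origin is on the wall, then also $\va_j^{-1}\sqrt{2G(U_j(0))}=|\pout U_j(0)|\to0$.

Otherwise $\va_j\ge c>0$. Then $\va_j^{-2}F(u_j)$ and $\va_j^{-2}G(U_j)$ are equicontinuous, and their integrals over the phases and the wall, respectively, tend to zero. So they tend to zero at the origin. In either case $q_j(0)\to0$ along a subsequence, a contradiction.
\end{proof}

\section{Constructions of weak solutions}

\subsection{The smooth-interface case: proof of Theorem \ref{thm:main}}\label{sec:main}

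\subsubsection{Approximating solutions and their convergence}

Let $u_\va$ be given by Proposition \ref{prop:exist} with $w=u_0$. Both penalties vanish on $u_0$, so $E_\va(0)=E(u_0)$. By \eqref{energy}, there are $\va_j\to0$ and a map $u$ such that, after pulling back by $X_t$, the maps $u_j=u_{\va_j}$ converge to $u$ weakly in $H^1(\om_\pm(0)\times(0,T))$ for all $T<T_0$. They also converge weakly in $H^1(\om_\pm(0))$ at each time.

The limit inherits \eqref{energy}. In particular it is weakly continuous in $H^1$, and $\limsup_{t\to0}E(u(t))\le E(u_0)$. This proves (3). We may also assume that the measures $\mu^j_t\,dt$ converge weakly to a Radon measure $\mu$, and then
\begin{equation}\label{slab}
\mu(\R^d\times J)\le C_T|J|\quad\text{for all intervals }J\subset(0,T].
\end{equation}

\subsubsection{The singular set}

Let $\delta_0=\delta(1)$. Call a point \emph{regular} if it lies in the interior of $P_{R/8}(z')$ for some admissible cylinder with $\mu(P_R(z'))<\delta_0R^d$. Let $\Sigma$ be the set of the other points of $\overline\om\times(0,T_0)$. It is relatively closed. If $z\in\Sigma\setminus\mathcal C$, then
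\begin{equation}\label{density}
\mu(P_r(z))\ge\delta_0r^d\quad\text{for all small }r.
\end{equation}
Indeed, cylinders are compact, so the opposite strict inequality would persist after a small shift forward in time. Then $z$ would be regular.

Let $\Sigma^m$ be the set of $z\in\Sigma\cap\{t\le T\}$ at which \eqref{density} holds for all $r<1/m$. For such $r$, take a maximal $3r$-separated subset of $\Sigma^m$. The cylinders of radius $r$ at its points are disjoint, so by \eqref{slab} it has at most $Cr^{-d}$ points. For a slice $\Sigma^m_t$ the cylinders lie in a time interval of length $r^2$, so there are at most $Cr^{2-d}$ points. Hence
\[
\mathcal P^d(\Sigma^m)+\HH^{d-2}(\Sigma^m_t)\le C,
\]
with $C$ independent of $m$ and of $t\le T$. Let $m\to\infty$. The set $\mathcal C$ is a smooth family of compact $(d-2)$-manifolds, so it satisfies the same bounds. This proves (2).

\subsubsection{Smoothness and the interface conditions}

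Let $P_R(z')$ be as in the definition of a regular point. For large $j$ we have $\Theta_j(z',R)<\delta_0$, so $q_j\le1/R$ in $P_{R/4}(z')$ by Proposition \ref{prop:eps}. Apply Lemma \ref{lem:apriori} at scale $R/8$ about the points of $P_{R/8}(z')$. Near the regular point and in each phase, $u_j\to u$ weakly in $W_p^{2,1}$, and $u_j$ and $\na u_j$ converge uniformly.

The bound on $q_j$ gives $u_\pm\in N_\pm$ and $U\in M$. By \eqref{pen}, $(\pa_t-\Delta)u_j$ is normal to $N_\pm$ at $\pi_\pm(u_j)$, and $\pout U_j$ is normal to $M$ at $\pi_M(U_j)$. Both relations pass to the limit, so $u$ is a $W_p^{2,1}$ solution of \eqref{system} there.

Interior smoothness follows from Schauder estimates. At a wall, the map $W=\Xi(U)$ from Lemma \ref{lem:apriori} solves a parabolic system
\[
\pa_tW=a^{ij}(y,t,W)\pa_{ij}W+B(y,t,W,\na W),\qquad \pa_dW'=0,\quad W''=0\ \text{ on }\{y_d=0\},
\]
with smooth $a^{ij}$ and $B$. The matrices $a^{ij}$ are scalar on $\{y_d=0\}$, because the two folded Laplacians have the same principal part there. So these Dirichlet and Neumann conditions satisfy the complementing condition. Since $W$ and $\na W$ are H\"older continuous, Schauder estimates for systems \cite[Chapter VII]{LSU68} give smoothness by iteration. This proves (1).

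\subsubsection{Showing that the limit is a weak solution}

Fix $t>0$ with $\pa_tu(t)\in L^2$. Since $\HH^{d-1}(\Sigma_t)=0$, property (1) gives $u(t)\in\mathcal A(t)$. A compact set of finite $\HH^{d-2}$ measure has zero $2$-capacity. For $d\ge3$ see \cite[Section 4.7]{EG92}; for $d=2$ the set is finite and logarithmic cutoffs apply. So there are Lipschitz functions $0\le\zeta_k\le1$, vanishing near $\Sigma_t$, with $\zeta_k\to1$ in $H^1(\om)$ and a.e.

Let $\varphi$ be as in \eqref{weak}. By (1), integration by parts in each phase gives
\[
\int_\om\zeta_k(\pa_tu\cdot\varphi+\na u:\na\varphi)=-\int_\om(\na\zeta_k\cdot\na u)\cdot\varphi.
\]
The right side tends to zero because $\varphi$ is bounded. This proves \eqref{weak} and Theorem \ref{thm:main}.\qed

\subsection{Classical solutions: proof of Theorem \ref{thm:classical}}

\subsubsection{Short-time smoothness}

Apply \eqref{identity} to $u_\va$ with $Z=\mathbf V$ and $\phi=\exp(-\sqrt{1+|x-x_0|^2/r^2})$, where $r$ is small. Since $|\na\phi|\le\phi/r$, we get $\frac d{dt}\int\phi\,d\mu_t\le Cr^{-2}\int\phi\,d\mu_t$. Covering $\om$ by balls of radius $r$ gives $\int\phi\,d\mu_0\le Cr^{d-2}\omega(r)$. Hence, uniformly in $\va$ and $x_0$,
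\[
\mu_t(B_{2r}(x_0))\le Cr^{d-2}\omega(r)\qquad\text{for }0\le t\le5r^2.
\]
There are no corners, so all the cylinders $P_r(x_0,4r^2)$ are admissible when $r$ is small. By \eqref{morrey}, every point with small $t$ is regular. Proposition \ref{prop:eps}, with $\eta$ arbitrary, gives $\sqrt t\,\|\na u(t)\|_{L^\infty}\to0$.

\subsubsection{Uniqueness}

We adapt the energy argument of \cite{Wan26b} to unbounded gradients. Let $u,v$ be classical solutions with the same datum. Put $w=u-v$ and $L(t)=\|\na u(t)\|_{L^\infty}+\|\na v(t)\|_{L^\infty}$. For each solution, the normal vectors in the two lines of \eqref{system} have lengths at most $CL^2$ and $CL$. The chord estimate \eqref{chord} and the transport formula give
\[
\frac d{dt}\int_\om|w|^2+2\int_\om|\na w|^2\le CL^2\int_\om|w|^2+C(1+L)\int_{\Ga(t)}\big(|w_+|^2+|w_-|^2\big).
\]
The last integral is at most $C\|w\|_{L^2}\|w\|_{H^1}$. Therefore
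\[
\frac d{dt}\|w\|_{L^2}^2\le C(1+L^2)\|w\|_{L^2}^2.
\]
For small $t$ we have $C(1+L^2)\le1/(2t)$, so $t^{-1/2}\|w(t)\|_{L^2}^2$ is nonincreasing. On the other hand $\|w(t)\|^2_{L^2}\le Ct$, since $\pa_tw+\mathbf V\cdot\na w\in L^2$ and $w(0)=0$. Thus $w=0$ for small $t$, and then for all $t$ by Gronwall's inequality.

\subsubsection{Absence of earlier concentration}

Suppose that $\Sigma$ meets $\{t<T_1\}$. It is closed and avoids small times, so it contains a point $z=(x,t_1)$ with least $t_1$. On $\{0<t<t_1\}$ the solution $u$ is classical and equals $v$. There the gradients of $u_j$ converge locally uniformly, while $\va_j^{-2}F(u_j)\le C\va_j^2$ and $\va_j^{-1}G(U_j)\le C\va_j$ locally. So $\mu=\frac12|\na v|^2dx\,dt$ on that set. By \eqref{slab}, $\mu$ does not charge $\{t=t_1\}$. Hence $\mu(P_r(z))\le Cr^{d+2}$, contradicting \eqref{density}.\qed

\subsection{The vanishing-interface case: proof of Theorem \ref{thm:global}}

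Let $x_*=0$ and $\tau=T_0-t$, and let $u_\va$ be as in Section \ref{sec:main}. All constants below are independent of $\va$. In view of \eqref{energy}, the estimates before $T_0$ need only be proved for small $\tau$.

\subsubsection{Uniform estimates up to the singular time}

Take $t_*=T_0$ in the definition of $K$ and $Z_0$. Extend the fields $V\nu$ and $(V-Z_0\cdot\nu)\nu$ from $\Ga(t)$ to be constant along normals, and cut them off at distance $\sqrt\tau/2$. Call the results $Z_1$ and $Y$. They are supported in $B(t):=B_{2\sqrt{d\tau}}(0)$. The field $Z_1$ is tangent, and $Z_0+Y$ is tangent away from $\pa\om$. On an exactly shrinking sphere, $V=Z_0\cdot\nu$. So smooth convergence of the rescaled interface gives
\[
\sqrt\tau\,|Z_1|+\tau|\na Z_1|\le C,\qquad \sup_x\big(\sqrt\tau\,|Y|+\tau|\na Y|\big)\to0\quad\text{as }\tau\to0.
\]
Using \eqref{identity} with $\phi=1$ and $Z=Z_1$, we get
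\begin{equation}\label{feed}
E_\va'+\frac12\int_\om|\pa_tu_\va|^2\le\frac C\tau\,\mu_t(B(t)).
\end{equation}
In particular $E_\va\le C\tau^{-C}$.

Next use \eqref{gauss} with a fixed $\zeta\in C_0^\infty(\om)$ equal to $1$ near the origin. The cutoff terms are at most $Ce^{-c/\tau}E_\va\le C$. So for small $\tau$ we have $\Phi'\le\Phi/(4\tau)+C$, which gives $\Phi\le C\tau^{-1/4}$. Since $K\ge c\tau^{1-d/2}$ on $B(t)$, the right side of \eqref{feed} is at most
\[
C\tau^{\frac d2-\frac94}.
\]
This is integrable if $d\ge3$. If $d=2$, it gives $E_\va\le C\tau^{-1/4}$.

Let $\phi=1$ if $d\ge3$. If $d=2$, let $\phi(x)$ be smooth, equal to $|x|^2$ near the origin, positive elsewhere, and constant near $\pa\om$. We claim that
\begin{equation}\label{weighted}
\sup_{t<T}\int\phi\,d\mu_t+\int_0^T\!\!\int_\om\phi\,|\pa_tu_\va|^2\le C
\end{equation}
for $T=T_0$. For $d\ge3$ this has just been shown. For $d=2$ we have $|\na\phi|^2\le C\phi$, and $\phi\le C\tau$ on $B(t)$. Then \eqref{identity} with $Z=Z_1$ gives
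\[
\frac d{dt}\int\phi\,d\mu_t+\frac12\int_\om\phi\,|\pa_tu_\va|^2\le CE_\va\le C\tau^{-1/4},
\]
which is integrable.

\subsubsection{Continuation of the approximating solutions}

By \eqref{weighted}, $u_\va(t)$ has a weak limit in $H^1_{\mathrm{loc}}(\overline\om\setminus\{0\})$ as $t\uparrow T_0$. This limit is bounded uniformly in $\va$. Multiply it by a standard cutoff that vanishes in $B_\va$ and equals $1$ outside $B_{2\va}$. The product lies in $H^1(\om)$, and its penalized energy with weight $\phi$ is at most $C+C\va^{d-2}$. Continue $u_\va$ from this datum by Proposition \ref{prop:exist}, with empty interface.

For $t>T_0$, use \eqref{identity} with $Z=0$. Inserting \eqref{pen} in its last term and integrating by parts, we find
\[
\frac d{dt}\int\phi\,d\mu_t+\int_\om\phi\,|\pa_tu_\va|^2=\int_\om\big(\pa_{ij}\phi\,\pa_iu_\va\cdot\pa_ju_\va-e\,\Delta\phi\big).
\]
If $d\ge3$, the right side is zero. If $d=2$, the integrand equals $2|\na u_\va|^2-4e\le0$ near the origin and is at most $C\phi e$ elsewhere. This use of a quadratic weight comes from Ginzburg--Landau vortex dynamics; see \cite{JS98}. Hence \eqref{weighted} holds for every $T<\infty$, with $C$ independent of $T$ when $d\ge3$.

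\subsubsection{Passing to the limit}

Outside $\overline B_{2\va}\times\{T_0\}$, the continued map solves \eqref{pen} weakly, and so it is smooth. Put
\[
\mathcal C=\{(0,T_0)\}\quad\text{if }d\ge3,\qquad \mathcal C=\{0\}\times[T_0,\infty)\quad\text{if }d=2.
\]
Allow admissible cylinders at all positive times, but require them to avoid $\mathcal C$. Each of them avoids $\overline B_{2\va}\times\{T_0\}$ once $\va$ is small. On bounded time intervals, \eqref{weighted} gives the bounds used in Section \ref{sec:main}, globally if $d\ge3$ and outside any neighborhood of $\mathcal C$ if $d=2$. The arguments of that section now apply with this $\mathcal C$ in place of the corners. The stated integral bounds follow from \eqref{weighted} by lower semicontinuity.\qed

\subsection{The obstruction: proof of Theorem \ref{thm:obstruction}}

Smooth maps from a compact surface into a closed manifold $N$ are dense among $H^1$ maps \cite{SU83}. Along a subsequence, $H^1$ convergence gives uniform convergence on almost every circle of a foliation. This has two consequences.
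\begin{itemize}
\item[(a)] If $v\in H^1(\mathbb S^1\times(a,b),N)$, the loops $v(\cdot,s)$ lie in one free homotopy class for a.e. $s$.
\item[(b)] An $H^1$ map from a disk into $N$ is contractible on almost every concentric circle.
\end{itemize}
Define
\[
\mathbf Q(\vartheta)=\I-2\n\otimes\n,\qquad\n=\big(\cos\tfrac\vartheta2,\sin\tfrac\vartheta2,0,\dots,0\big).
\]
Then $\mathbf Q(\vartheta)$ is the product of the rotation by $\vartheta$ in the first coordinate plane with $\mathbf Q(0)$. So $\mathbf Q$ is a $2\pi$-periodic geodesic in $\OO_-(n)$, and it is not contractible. Each pair $(\I,\mathbf Q(\vartheta))$ is minimal.

\subsubsection{A shrinking cylinder}

Write $x=(re^{i\vartheta},x'')\in\R^2\times\R^{d-2}$. Let $\om=\{h(r)+|x''|^2<1\}$, where $h\ge0$ is smooth, convex and vanishes exactly on $[0,2]$. Put $R(t)=\sqrt{1-2t}$ and $\om_+(t)=\om\cap\{r<R(t)\}$. The interface moves by mean curvature, satisfies (H) with $T_0=1/2$, and meets $\pa\om$ orthogonally when $d\ge3$. For $t>T_0$ we have $\om_-(t)=\om$. Take
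\[
\A_{0,+}=\I,\qquad\A_{0,-}=\mathbf Q(\vartheta).
\]
Let $\A$ be a weak solution, and extend it to negative times by $\A_0$. Consider the loops $\vartheta\mapsto\A_-(re^{i\vartheta},x'',t)$. By Fubini's theorem and (a) in the variables $(\vartheta,t)$, they are noncontractible for a.e. $(r,x'',t)$ with $1<r<2$. For $t>T_0$ this contradicts (b), so there is no solution beyond $T_0$.

For $t<T_0$, apply (a) in the variables $(\vartheta,r)$. The loops are then noncontractible for a.e. $r\in(R(t),2)$, so their lengths are at least some $\ell=\ell(n)>0$. By the Cauchy--Schwarz inequality,
\[
E(\A(t))\ge c\int_{R(t)}^2\frac{\ell^2}{2\pi r}\,dr,
\]
which is \eqref{log}.

Finally, $\vartheta$ is locally a harmonic function with zero normal derivative on all walls. Hence $\A_+=\I$, $\A_-=\mathbf Q(\vartheta)$ is a classical solution on $[0,T_0)$. It has $|\na\A_-|^2=2/r^2$, so its energy grows at the logarithmic rate.

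\subsubsection{A mean convex torus}

Let $d\ge3$ and $\om=B_3$, and write $x=(\hat x,x_d)$ and $|\hat x|-1+ix_d=re^{i\vartheta}$. Take $\om_+(0)=\{r<\rho\}$ with $\rho=1/(2d)$. Its boundary has mean curvature at least $1/\rho-(d-2)/(1-\rho)>0$. The level set flow therefore stays in $\{r\le\rho\}$ and vanishes in finite time \cite{Whi00}. The datum
\[
\A_{0,+}=\I,\qquad\A_{0,-}=\mathbf Q\big(\arg(|\hat x|^2-1+ix_d)\big)
\]
is smooth and belongs to $\mathcal A(0)$. The set $\{r<1/2\}$ is foliated by disks on which $\hat x/|\hat x|$ is constant. On their circles of radius $r\in(\rho,1/2)$, the map $\A_{0,-}$ is noncontractible. By (a), the same holds for $\A_-(t)$ on almost every such circle at almost every time. After the extinction time this contradicts (b).\qed

\appendix

\section{Auxiliary geometric facts}

\subsection{Chords and normal vectors}

If $N$ is a compact smooth submanifold of a Euclidean space without boundary, then
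\begin{equation}\label{chord}
|\xi\cdot(a-b)|\le C|\xi|\,|a-b|^2\qquad\text{for }a,b\in N,\ \xi\perp T_aN.
\end{equation}
For $b$ close to $a$, write $N$ as a graph over $T_aN$ and use Taylor's formula. When $|a-b|$ is bounded below, the estimate is trivial.

\subsection{The manifold of minimal pairs}

The next lemma is known; see \cite[Appendix A]{WWZ25} and \cite{Wan26b}. We include its short proof.

\begin{lem}\label{lem:matrix}
The set $M$ of minimal pairs is a compact smooth submanifold of $\OO_+(n)\times\OO_-(n)$. Its tangent space at $(\A,\B)$ is spanned by the pairs $(\A\Psi,\B\Psi)$ and $(\Psi\A,\Psi\B)$ with $\Psi$ antisymmetric. If $\mathbf X\in T_\A\OO_+(n)$ and $\mathbf Y\in T_\B\OO_-(n)$, then $(\mathbf X,-\mathbf Y)\perp T_{(\A,\B)}M$ if and only if $\mathbf X=\mathbf Y$.
\end{lem}

\begin{proof}
The compact group $\OO_+(n)\times\OO_+(n)$ acts on pairs by simultaneous left and right multiplication, and $M$ is a single orbit. This gives the first two assertions.

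Write $\mathbf R=\A^{\mathrm T}\B=\I-2\n\otimes\n$, $\mathbf X=\A\Lambda$ and $\mathbf Y=\B\Lambda'$, with $\Lambda,\Lambda'$ antisymmetric. Orthogonality means that $\Lambda=\Lambda'=\mathbf R\Lambda'\mathbf R$, while $\mathbf X=\mathbf Y$ means that $\Lambda=\mathbf R\Lambda'$. In both cases $\Lambda'$ commutes with $\mathbf R$; in the second case this is seen by transposing. An antisymmetric matrix commuting with $\mathbf R$ preserves the line through $\n$, and so it annihilates $\n$. Hence $\mathbf R\Lambda'=\Lambda'\mathbf R=\Lambda'$, and the two conditions are equivalent.
\end{proof}

\end{document}
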